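\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\inv}{\eta_F}
\newcommand{\invf}{\eta_F^{\mathrm{frac}}}
\newcommand{\inva}{\eta_F^{\infty}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Semiring-homomorphic graph invariants by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fritz has shown that for every linear-like semiring family of graphs $F$, the fractional $F$-number is monotone under homomorphisms, additive under joins, and multiplicative under disjunctive and lexicographic products. The fractional chromatic number, the projective rank and the fractional Haemers bounds are of this form.

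We give a short proof of all parts of his theorem. It rests on one observation: when a graph $H$ is substituted for a vertex of another graph, the $F$-number of the result depends on $H$ only through the $F$-number of $H$. Every finite graph therefore acts as a function $\N\to\N$. Joins act as sums, lexicographic products act as composites, and the fractional $F$-number is the slope at infinity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The rate of zero-error communication over a noisy channel is governed by the Shannon capacity of a graph. In terms of the clique number $\omega$ and the disjunctive product $\ast$, the capacity of the complement of a finite graph $G$ is
\[
	\Theta(\bar G)=\sup_{n\ge 1}\ \omega(G^{\ast n})^{1/n}.
\]
A nonnegative real invariant of finite graphs is called \textbf{semiring-homomorphic} if it is monotone under graph homomorphisms, takes $K_1$ to $1$, and takes joins to sums and disjunctive products to products. The interest in these invariants comes from the following duality, which we quote for motivation only.

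\begin{thm}[Zuiddam~\cite{zuiddam}]
For every finite graph $G$, the capacity $\Theta(\bar G)$ is the least value taken on $G$ by a semiring-homomorphic invariant.
\end{thm}

Fritz~\cite{fritz} found a general source of such invariants. He starts from a sequence of target graphs $F=(F_n)$ and the $F$-number $\inv(G)$, which is the least $n$ such that $G$ has a homomorphism to $F_n$. His main theorem~\cite[Theorem~4.15]{fritz} describes $\inv$ together with its fractional version $\invf$ and its asymptotic version $\inva$ when $F$ is a \emph{linear-like semiring family}. Its central assertion is that $\invf$ is semiring-homomorphic.

The proof in~\cite{fritz} establishes subadditivity, superadditivity, submultiplicativity and supermultiplicativity of $\invf$ by four separate approximation arguments. The first needs a lemma on common denominators, and the second a decomposition lemma for joins. The fourth needs another description of $\invf$, by rank-$r$-representations in the power graphs of the $F_n$. This last step adapts the argument of Bukh and Cox~\cite{bukh_cox} for the fractional Haemers bound, with the extension to lexicographic products credited to Cox. Sason~\cite{sason} has recently reproved lexicographic multiplicativity for the fractional Haemers bound, but we know of no other proof of the general theorem.

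Here we prove the whole theorem without these three tools. They are replaced by the following observation. Suppose that $H$ has been substituted for a vertex $v$ of some graph, and that everything outside $H$ has already been mapped to $F_n$. The vertices still available for $H$ are the common neighbours of the images of the neighbours of $v$. By the linear-like condition, they form a graph equivalent to some $F_r$. Thus the number $\inv(H)$ is all that matters about $H$. This one fact yields the two exact identities
\[
	p_{G+H}=p_G+p_H,\qquad p_{G\ltimes H}=p_G\circ p_H
\]
for the integer functions $p_G(d):=\inv(G\ltimes K_d)$, where $\ltimes$ is the lexicographic product. Now $\invf(G)$ is the slope of $p_G$ at infinity, and slopes add under sums and multiply under composition.

Several ingredients have precedents. The formula $\inv(G\ltimes H)=p_G(\inv(H))$ is due to Geller and Stahl~\cite{GS} for the chromatic number, and Haviv~\cite{haviv} has used its analogue for the real orthogonal rank. The inequality ``$\ge$'' in this formula is implicit in the arguments of~\cite{bukh_cox,fritz}. Treating a fractional parameter as a limit over blowups is standard; see~\cite{SU} and Zuiddam's general discussion of fractionalization~\cite[Section~3.3.2]{zuiddam_thesis}. Our computation of $\inv(K_n)$ and our binomial estimate for $\inva$ are shortened forms of Fritz's arguments. What we add is the substitution lemma for arbitrary linear-like semiring families, and the derivation of both additivity and multiplicativity from it. The only outside result used in the proof is Fekete's lemma.

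\subsection*{Summary}

Section~\ref{sec_ops} fixes the graph operations. Section~\ref{sec_main} recalls Fritz's definitions, proves the substitution lemma (Lemma~\ref{subst}), and deduces his theorem as Theorem~\ref{mainthm}. The rest is not needed for the proof. Section~\ref{sec_ex} applies the lemma to the families of~\cite{fritz}, and notes that the one proposed there for the Lov\'asz number is not linear-like. Section~\ref{sec_open} lists two open problems.

\section{The semiring of graphs and substitution}
\label{sec_ops}

Graphs are simple and undirected, and may be empty or infinite. Adjacency is denoted by $\sim$, and $0\in\N$. We write $G\to H$ if there is a homomorphism from $G$ to $H$, meaning an adjacency-preserving map of vertices, and $G\simeq H$ if $G\to H$ and $H\to G$.

\begin{defn}
Let $G$ and $H$ be graphs.
\begin{enumerate}
\item The \emph{join} $G+H$ consists of disjoint copies of $G$ and $H$ and all edges between them.
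\item The \emph{disjunctive product} $G\ast H$ and the \emph{lexicographic product} $G\ltimes H$ both have vertex set $V(G)\times V(H)$. In the former, $(g,h)\sim(g',h')$ means that $g\sim g'$ or $h\sim h'$. In the latter, it means that $g\sim g'$, or else $g=g'$ and $h\sim h'$.
\item For $v\in V(G)$, the \emph{substitution} $G[v:=H]$ consists of disjoint copies of $G-v$ and $H$ and all edges between $H$ and the set $N(v)$ of neighbours of $v$.
\end{enumerate}
\end{defn}

Thus $G+H$ is obtained by substituting $G$ and $H$ for the two vertices of $K_2$, and $G\ltimes H$ by substituting $H$ for every vertex of $G$.

Up to isomorphism, $+$ and $\ast$ obey the laws of a commutative semiring with zero $K_0=\emptyset$ and unit $K_1$. The operations $+$, $\ast$ and $\ltimes$ respect the relation $\to$ in both arguments, and the identity map shows that $G\ltimes H\to G\ast H$. We need four further elementary relations; compare~\cite[Section~3]{fritz}.

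\begin{lem}
For all graphs $G,H$ and all $d,e\in\N$,
\begin{align}
	(G+H)\ltimes K_d &\cong (G\ltimes K_d)+(H\ltimes K_d), \label{distr}\\
	(G\ltimes H)\ltimes K_d &\cong G\ltimes(H\ltimes K_d), \label{assoc}\\
	G\ltimes K_{d+e} &\to (G\ltimes K_d)+(G\ltimes K_e), \label{split}\\
	(G\ast H)\ltimes K_{d^2} &\to (G\ltimes K_d)\ast(H\ltimes K_d). \label{shuffle}
\end{align}
\end{lem}

\begin{proof}
In~\eqref{distr} and~\eqref{assoc}, the evident bijection of vertices matches the edges. In~\eqref{split}, the right side arises from the left by adding edges. For~\eqref{shuffle}, label the vertices of $K_{d^2}$ by pairs $(i,j)$ of vertices of $K_d$, and map $((g,h),(i,j))$ to $((g,i),(h,j))$. Adjacent vertices on the left have $g\sim g'$, or $h\sim h'$, or $(g,h)=(g',h')$ and $(i,j)\ne(i',j')$. In each case $(g,i)\sim(g',i')$ or $(h,j)\sim(h',j')$.
\end{proof}

\section{Linear-like semiring families and the substitution lemma}
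\label{sec_main}

We first recall the definitions of~\cite{fritz}. For a set $T$ of vertices of a graph, let $T^\perp$ be the set of vertices adjacent to every member of $T$. A \emph{flat} is a set $S$ with $S^{\perp\perp}=S$, and its \emph{rank} is the clique number of the subgraph it induces. Every set of the form $T^\perp$ is a flat, since $\perp$ reverses inclusions and $T\subseteq T^{\perp\perp}$ for all $T$.

\begin{defn}
A sequence of graphs $F=(F_n)_{n\in\N}$ is a \emph{semiring family} if $F_0=\emptyset$, $F_1\ne\emptyset$, and
\begin{equation}
\label{family}
	F_m+F_n\to F_{m+n},\qquad F_m\ast F_n\to F_{mn}\qquad(m,n\in\N).
\end{equation}
It is \emph{linear-like} if each flat of each $F_n$ induces a subgraph $\simeq F_r$, where $r\in\N$ is the rank of the flat.
\end{defn}

For $d\ge1$, let $F_n/d$ be the graph whose vertices are the $d$-cliques of $F_n$, with $C\sim C'$ if $C'\subseteq C^\perp$.

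\begin{defn}
The \emph{$F$-number}, the \emph{fractional $F$-number} and the \emph{asymptotic $F$-number} of a finite graph $G$ are
\begin{align*}
	\inv(G)&:=\min\{\,n\in\N\mid G\to F_n\,\},\\
	\invf(G)&:=\inf\{\,n/d\mid n\in\N,\ d\ge1,\ G\to F_n/d\,\},\\
	\inva(G)&:=\inf_{n\ge1}\ \inv(G^{\ast n})^{1/n}.
\end{align*}
\end{defn}

For the rest of this section, $F$ is a linear-like semiring family and $G,H,H'$ are finite graphs.

\begin{lem}
\label{basic}
The $F$-number is finite, monotone under $\to$, and submultiplicative under $\ast$. For all $n\in\N$, we have $\inv(K_n)=n$ and
\begin{equation}
\label{threshold}
	G\to F_n\quad\Longleftrightarrow\quad\inv(G)\le n.
\end{equation}
\end{lem}

\begin{proof}
Since $F_1\neq\emptyset$, we have $F_n+K_1\to F_{n+1}$. Hence $K_n\to F_n\to F_{n+1}$ for all $n$, which gives finiteness and~\eqref{threshold}. Monotonicity holds by composition of homomorphisms, and submultiplicativity by~\eqref{family}.

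The flat $V(F_n)=\emptyset^\perp$ has rank $r=\omega(F_n)\ge n$, and so $F_r\to F_n$. If $r>n$, then
\[
	K_{r+1}\to F_n+K_1\to F_{n+1}\to F_r\to F_n,
\]
which is impossible. Thus $\omega(F_n)=n$ for all $n$, and therefore $\inv(K_n)=n$.
\end{proof}

The next lemma is the key step, and the last place where flats appear.

\begin{lem}[Substitution]
\label{subst}
If $\inv(H)=\inv(H')$, then for every $v\in V(G)$,
\[
	\inv(G[v:=H])=\inv(G[v:=H']).
\]
\end{lem}

\begin{proof}
A homomorphism $G[v:=H]\to F_n$ is the same thing as a homomorphism $\phi:G-v\to F_n$ together with a homomorphism from $H$ to the subgraph induced on the flat $\phi(N(v))^\perp$. This subgraph is $\simeq F_r$ for some $r$ determined by $\phi$. By~\eqref{threshold}, $\phi$ therefore extends to $G[v:=H]$ if and only if $\inv(H)\le r$. This condition is the same for $H$ and for $H'$.
\end{proof}

\begin{defn}
The \emph{profile} of $G$ is the function $p_G:\N\to\N$ given by $p_G(d):=\inv(G\ltimes K_d)$.
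\end{defn}

\begin{cor}
\label{exact}
We have
\begin{equation}
\label{gs}
	\inv(G+H)=\inv(G)+\inv(H),\qquad \inv(G\ltimes H)=p_G(\inv(H)),
\end{equation}
and consequently
\begin{equation}
\label{profiles}
	p_{G+H}=p_G+p_H,\qquad p_{G\ltimes H}=p_G\circ p_H.
\end{equation}
\end{cor}

\begin{proof}
Put $k=\inv(G)=\inv(K_k)$ and $\ell=\inv(H)=\inv(K_\ell)$. By Lemma~\ref{subst}, we may replace first $G$ by $K_k$ and then $H$ by $K_\ell$ in $G+H$ without changing the $F$-number. The result is $K_{k+\ell}$. In the same way, we may replace the copies of $H$ in $G\ltimes H$ by $K_\ell$ one at a time, and the result is $G\ltimes K_\ell$. This proves~\eqref{gs}. Applying~\eqref{gs} to the right sides of~\eqref{distr} and~\eqref{assoc} gives~\eqref{profiles}.
\end{proof}

It remains to pass to limits. We use \emph{Fekete's lemma}~\cite{fekete}: if nonnegative reals $(x_n)_{n\ge1}$ satisfy $x_{m+n}\le x_m+x_n$ for all $m,n$, then $x_n/n$ converges to $\inf_n x_n/n$.

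\begin{lem}
\label{slope}
$\displaystyle\invf(G)=\inf_{d\ge1}\frac{p_G(d)}{d}=\lim_{d\to\infty}\frac{p_G(d)}{d}$.
\end{lem}

\begin{proof}
A homomorphism $G\ltimes K_d\to F_n$ is a homomorphism $G\to F_n/d$ together with an ordering of the clique assigned to each vertex. This gives the first equality. By~\eqref{split} and~\eqref{gs}, we have $p_G(d+e)\le p_G(d)+p_G(e)$, so Fekete's lemma gives the second.
\end{proof}

We can now prove Fritz's theorem in full.

\begin{thm}[{Fritz~\cite[Theorem~4.15]{fritz}}]
\label{mainthm}
Let $F$ be a linear-like semiring family. Then the following hold on finite graphs.
\begin{enumerate}
\item Each of $\inv$, $\invf$ and $\inva$ is monotone under $\to$, subadditive under $+$, and submultiplicative under $\ltimes$ and $\ast$.
\item $\inv$ is additive under $+$.
\item $\invf$ is additive under $+$ and multiplicative under $\ltimes$ and $\ast$. It is a semiring-homomorphic invariant.
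\item $\invf\le\inva\le\inv$.
\item $\inv(K_n)=\invf(K_n)=\inva(K_n)=n$ for all $n\in\N$.
\end{enumerate}
\end{thm}

\begin{proof}
All three invariants are monotone by composition of homomorphisms, using for $\inva$ that $G\to H$ implies $G^{\ast n}\to H^{\ast n}$. We leave the rest of (a) to the end. Part (b) is contained in~\eqref{gs}.

\smallskip
(c) Additivity follows from $p_{G+H}=p_G+p_H$ and Lemma~\ref{slope}. That lemma also gives $p_G(m)\ge\invf(G)\,m$ for all $m\in\N$, and likewise for $H$. Hence
\[
	\invf(G)\,\invf(H)\,d^2\ \le\ p_G(p_H(d^2))\ =\ p_{G\ltimes H}(d^2)\ \le\ p_{G\ast H}(d^2)\ \le\ p_G(d)\,p_H(d),
\]
where the last three steps use~\eqref{profiles}, then $G\ltimes H\to G\ast H$, and then~\eqref{shuffle} with Lemma~\ref{basic}. Divide by $d^2$ and let $d\to\infty$. The two ends have the same limit, which proves multiplicativity for both products. Finally, $p_{K_n}(d)=\inv(K_{nd})=nd$ gives $\invf(K_n)=n$, and in particular $\invf(K_1)=1$.

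\smallskip
(d) By (c) and the case $d=1$ in Lemma~\ref{slope}, we have $\invf(G)^n=\invf(G^{\ast n})\le\inv(G^{\ast n})$ for all $n\ge1$. This is the first inequality. The second is the case $n=1$ in the definition of $\inva$.

\smallskip
(e) We have seen this for $\inv$ and $\invf$, and (d) gives it for $\inva$.

\smallskip
(a) Since $G\ltimes H\to G\ast H$, only subadditivity of $\inva$ and its submultiplicativity under $\ast$ remain. We may assume that $G$ and $H$ are nonempty. Fekete's lemma for $\log\inv(G^{\ast n})$ shows that $\inv(G^{\ast n})^{1/n}$ converges to $\inva(G)$, and likewise for $H$. So for any $a>\inva(G)$ and $b>\inva(H)$, there is a constant $c$ with $\inv(G^{\ast n})\le ca^n$ and $\inv(H^{\ast n})\le cb^n$ for all $n\in\N$. Then $\inv((G\ast H)^{\ast n})\le c^2(ab)^n$, and by the binomial formula in the semiring of graphs,
\[
	\inv\bigl((G+H)^{\ast n}\bigr)\le\sum_{j=0}^n\binom nj\,\inv(G^{\ast j})\,\inv(H^{\ast(n-j)})\le c^2(a+b)^n.
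\]
Taking $n$th roots and letting $n\to\infty$ gives $\inva(G\ast H)\le ab$ and $\inva(G+H)\le a+b$. Now let $a$ and $b$ decrease to $\inva(G)$ and $\inva(H)$.
\end{proof}

\section{Applying the substitution lemma to the known families}
\label{sec_ex}

The identities~\eqref{gs} hold before any limit is taken, so they also give information about the integer invariants.

\begin{ex}
The following are linear-like semiring families~\cite[Examples~5.1--5.3]{fritz}.
\begin{itemize}
\item $F_n=K_n$. Here $\inv$ and $\invf$ are the chromatic number and the fractional chromatic number.
\item $F_n=\C^n\setminus\{0\}$, with orthogonal vectors adjacent. Here they are the orthogonal rank and the projective rank.
\item For a field $\mathbb F$, let $F_n$ consist of the pairs $(x,y)\in\mathbb F^n\times\mathbb F^n$ with $x^ty=1$, where $(x,y)\sim(u,w)$ if $x^tw=u^ty=0$. Here they are the Haemers bound and the fractional Haemers bound of the complement.
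\end{itemize}
For the first family, the second identity in~\eqref{gs} is the theorem of Geller and Stahl. Since complementation commutes with substitution, the third family shows that the Haemers bound of $G[v:=H]$ or of $G\ltimes H$ depends on $H$ only through the Haemers bound of $H$.
\end{ex}

\begin{rem}
\label{lovasz}
A fourth semiring family appears in~\cite[Example~5.4]{fritz}, namely the orthogonality graphs
\[
	L_n=\{\,x\in\ell^2\mid x_0=1,\ \|x\|^2=n\,\}.
\]
It is shown there that $\eta_L(G)=\lceil\vartheta(\bar G)\rceil$, where $\vartheta$ is the Lov\'asz number, and it is asserted that $L$ is linear-like. The latter assertion cannot hold. Indeed, $\vartheta(\overline{C_5})=\sqrt5$ by~\cite{lovasz}, and $G\mapsto\vartheta(\bar G)$ is additive under joins~\cite{knuth}, so that
\[
	\eta_L(C_5+C_5)=\lceil2\sqrt5\rceil=5<6=\eta_L(C_5)+\eta_L(C_5).
\]
For a linear-like family this would contradict Theorem~\ref{mainthm}(b). Only the example is affected, and the complementary Lov\'asz number is known to be semiring-homomorphic by other means~\cite{lovasz,knuth,zuiddam}.
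\end{rem}

\section{Two open problems}
\label{sec_open}

Remark~\ref{lovasz} leaves us with the following question.

\begin{prob}
Is there a linear-like semiring family $F$ with $\invf(G)=\vartheta(\bar G)$ for every finite graph $G$?
\end{prob}

Fritz has asked whether $\invf=\inva$ always holds. Profiles do not settle this, but they show that $\invf$ is also a regularization of $\inv$, along lexicographic powers:
\[
	\invf(G)=\lim_{n\to\infty}\inv(G^{\ltimes n})^{1/n}.
\]
For the chromatic number this formula is classical; see~\cite{HR}. In general, the numbers $a_n=\inv(G^{\ltimes n})$ satisfy $a_{n+1}=p_G(a_n)$ by~\eqref{gs}. If $G$ has an edge, then $a_n\ge2^n$, so $a_{n+1}/a_n$ tends to $\invf(G)$ by Lemma~\ref{slope}, and hence so does $a_n^{1/n}$. Otherwise $G\simeq K_0$ or $G\simeq K_1$, and the formula is trivial. Fritz's question thus takes the following form.

\begin{prob}[Fritz]
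For a linear-like semiring family $F$ and a finite graph $G$, must $\inv(G^{\ltimes n})$ and $\inv(G^{\ast n})$ have the same exponential growth rate?
\end{prob}

\end{document}
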